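# Simplicial depth does not characterize multivariate distributions: DD-plots and related tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** A plot for comparing multivariate samples can be trusted only if the plotted quantity determines the underlying distribution. Spatial quantiles have this property, but the question has remained open for simplicial depth, on which DD-plots are often based. We answer it in the negative. In every sufficiently large dimension, there is a continuum of non-atomic, compactly supported, symmetric distributions whose simplicial depths agree at every point. They are concentrated on a common 16-dimensional subspace, on which they have densities. More generally, the probability that a point lies in the convex hull of $k$ observations need not determine a spherically symmetric density, and the number of undetermined parameters can be arbitrarily large. Consequently, DD-plots of different populations can converge to the diagonal, and the related tests are not consistent.

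## 1. Introduction

Dhar, Chakraborty and Chaudhuri [5] compare two multivariate samples by plotting their spatial quantiles against each other. The method rests on the theorem of Koltchinskii [11] that spatial quantiles determine a distribution. Without such a theorem, a plot close to the diagonal would not show that the populations agree. The DD-plot of Liu, Parelius and Singh [14] is used for the same purpose and read in the same way, with data depth in place of quantiles. One therefore needs to know whether a depth function determines the distribution.

This question has been settled for two of the classical depths. The answer is negative for halfspace depth (Nagy [15]) and positive for spatial depth (González-Sanz and Konen [8]). For the simplicial depth of Liu [13], positive results are available for atomic distributions (see Laketa and Nagy [12]). To our knowledge, neither a general theorem nor a counterexample has been given.

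We show that simplicial depth does not determine the distribution. The examples are high-dimensional distributions of low intrinsic dimension. We first derive an exact formula for a transform of the depth of a spherically symmetric distribution, which reduces the problem to a nonlinear singular integral equation in one variable. We then find distributions at which this equation has positive Fredholm index, so that its solutions come in families.

The main results are in Section 2, and their statistical consequences are in Section 3. Section 4 describes the construction. All proofs are in the Appendix.

## 2. Distributions having the same depth

Let $\mathbf X_1,\mathbf X_2,\ldots$ be independent with distribution $F$ on a Euclidean space. The convex hull depth of order $k$ is
$$D_k(\mathbf x,F)=P\big(\mathbf x\in\operatorname{conv}\{\mathbf X_1,\ldots,\mathbf X_k\}\big)$$
(see Cascos [2] and Hayakawa, Lyons and Oberhauser [10]). For $F$ on $\mathbb R^d$, the simplicial depth is $SD(\mathbf x,F)=D_{d+1}(\mathbf x,F)$. As in [13], the simplices are closed. By an *$M$-parameter family* we mean distributions $F_\theta$, indexed by an open ball in $\mathbb R^M$, such that $\theta\mapsto F_\theta$ is one-to-one and continuous in total variation.

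**Theorem 2.1.** *For every sufficiently large $d$, there is a two-parameter family of non-atomic, compactly supported, centrally symmetric distributions on $\mathbb R^d$ such that*
$$SD(\mathbf x,F_\theta)=SD(\mathbf x,F_{\theta'})\qquad\text{for all }\mathbf x\in\mathbb R^d\text{ and all }\theta,\theta'.$$
*These distributions have spherically symmetric densities on a common 16-dimensional subspace. For any given $M$, the same assertion holds with an $M$-parameter family and a subspace whose dimension depends only on $M$.*

Off the subspace all these depths vanish. The content of the theorem is that they also agree on the subspace, where the data lie and where the depths are positive throughout the relative interior of the support.

Theorem 2.1 follows from a result on absolutely continuous distributions. For even $q$, define
$$\Pi_q(z)=\sum_{l=0}^{q-1}\binom{q-1}{l}\Gamma(1+l/2)\,z^l=E\big(1+z\sqrt{\xi}\,\big)^{q-1},$$
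where $\xi$ is a standard exponential variable. Let $\kappa(q)$ be the number of zeros of $\Pi_q$ with positive real part, counted with multiplicity.

**Theorem 2.2.** *Let $q\ge6$ be even with $\kappa(q)\geq1$. Let $F$ be any absolutely continuous spherically symmetric distribution on $\mathbb R^q$, and let $\varepsilon>0$. For every sufficiently large $k$, there is a $\kappa(q)$-parameter family of absolutely continuous, compactly supported, spherically symmetric distributions on $\mathbb R^q$, all within total variation distance $\varepsilon$ of $F$, such that the function $D_k(\cdot,F_\theta)$ does not depend on $\theta$.*

**Theorem 2.3.** *For even $q\ge6$, the polynomial $\Pi_q$ has no zero on the imaginary axis. Further, $\kappa(16)\ge2$, and $\kappa(q)\to\infty$ as $q\to\infty$.*

Thus the examples can be taken arbitrarily close to the standard normal distribution on $\mathbb R^{16}$.

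We now compare these results with earlier work. Nagy's examples for halfspace depth [15] are explicit heavy-tailed distributions. They exploit the fact that halfspace depth is an infimum, which can ignore many halfspaces. Simplicial depth is an average, and that construction does not apply to it.

Laketa and Nagy [12] reconstruct atomic distributions from their simplicial depth under mild conditions. Concentration on a subspace does not by itself destroy such uniqueness. Indeed, if $F$ has finite support, then $D_k(\cdot,F)$ is a finite linear combination of indicators of polytopes. The Euler characteristic extends to a linear functional on such combinations (see Schneider and Weil [16], Chapter 14). For a closed halfspace $H$, its value at $D_k(\cdot,F)\mathbf 1_H$ is $1-\{1-F(H)\}^k$. Hence two finitely supported distributions with the same depth coincide, wherever their atoms lie.

Our results have two limitations. The dimension in Theorem 2.1 is not explicit. Also, we do not decide whether simplicial depth distinguishes distributions that have densities on the whole of $\mathbb R^d$. We explain at the end of Section 4 why the construction does not reach that case.

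## 3. DD-plots and related tests

Let $\mathcal X$ and $\mathcal Y$ be independent samples of sizes $n$ and $m$ from $F_1$ and $F_2$ on $\mathbb R^d$. Let $SD(\mathbf x,\mathcal X)$ be the proportion of the subsamples of $\mathcal X$ of size $d+1$ whose convex hull contains $\mathbf x$. The DD-plot consists of the points $(SD(\mathbf x,\mathcal X),SD(\mathbf x,\mathcal Y))$ with $\mathbf x\in\mathcal X\cup\mathcal Y$.

Let $\|\cdot\|_*$ be any seminorm dominated by the supremum norm, such as that norm itself or an $L^2$ norm under a probability measure. Natural statistics for testing $F_1=F_2$, with $F_2$ specified or unspecified, are
$$V_n=\sqrt n\,\|SD(\cdot,\mathcal X)-SD(\cdot,F_2)\|_*,\qquad T_{n,m}=\sqrt{n+m}\,\|SD(\cdot,\mathcal X)-SD(\cdot,\mathcal Y)\|_* .$$
Guha Niyogi and Dhar [9] study tests based on such discrepancies for halfspace depth.

**Theorem 3.1.** *Let $F_1\ne F_2$ belong to a family in Theorem 2.1, and let $n,m\to\infty$ with $n/(n+m)\to\lambda\in(0,1)$. For every $\varepsilon>0$, the probability that the whole DD-plot lies within distance $\varepsilon$ of the diagonal tends to one. Further, for every $c>0$,*
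$$\limsup P(V_n>c)<1\qquad\text{and}\qquad\limsup P(T_{n,m}>c)<1 .$$

So no positive critical value makes these tests consistent against all alternatives. In contrast, $F_1$ and $F_2$ have different spatial distribution functions by [11] and different spatial depths by [8].

## 4. The depth of a spherically symmetric distribution

Let $q\ge4$ be even, let $N=k-q\ge1$, and define
$$\Theta(t)=\Big(\frac{1+t}2\Big)^N-\Big(\frac{1-t}2\Big)^N .$$
Let $F$ have a spherically symmetric density $f$ on $\mathbb R^q$. Denote by $G$ and $g$ the distribution function and the density of the absolute value of one coordinate. For $p\ge0$ and $z\in\mathbb C\setminus[0,\infty)$, put
$$W(p,z)=\int_p^\infty\frac{s\,g(s)\,ds}{\sqrt{s^2-z}},\qquad \Psi(z)=\int_0^\infty W(p,z)^q\,d\Theta(G(p)).$$

**Theorem 4.1.** *Suppose that $f$ has compact support and is continuous away from the origin. There is a constant $C_{q,k}>0$ such that, for all $a>0$,*
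$$\int_{\mathbb R^q}\frac{a^2D_k(\mathbf x,F)}{(a^2+\|\mathbf x\|^2)^{(q+2)/2}}\,d\mathbf x=C_{q,k}\,\Psi(-a^2).\tag{4.1}$$
*In particular, $\Psi$ determines $D_k(\mathbf x,F)$ for every $\mathbf x$.*

As $a\to\infty$, (4.1) reduces to a formula for the expected volume of the convex hull, of the kind going back to Efron [7].

The boundary values of $W$ on the positive axis involve the Abel transforms
$$c(r)=\int_r^\infty\frac{s\,g(s)\,ds}{\sqrt{s^2-r^2}},\qquad \rho(p,r)=\int_p^r\frac{s\,g(s)\,ds}{\sqrt{r^2-s^2}},\qquad 0\le p<r .$$
The response of the depth to a rapidly oscillating change of $f$ near radius $r$ is governed by
$$\Sigma(r)=\int_0^r\{c(r)+i\rho(p,r)\}^{q-1}\,d\Theta(G(p)).$$

Call a spherically symmetric density *regular*, with radius $R$, if it has the following properties:

- It is infinitely differentiable away from the origin.
- It is a positive multiple of $\|\mathbf x\|^{1/2-q}$ near the origin.
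- It is positive for $\|\mathbf x\|<R$, zero for $\|\mathbf x\|\ge R$, and non-increasing in $\|\mathbf x\|$ near $R$.

If $\Sigma$ has no zero in $(0,R]$, let $\Delta$ be the total change in its argument as $r$ increases from $0$ to $R$. The argument starts at $0$, and $\Sigma(R)$ is a positive multiple of $i^{q-1}$. Hence
$$\operatorname{ind}(f)=\frac{q-1}2-\frac\Delta\pi$$
is an even integer.

**Theorem 4.2.** *Let $f_0$ be regular. Suppose that its function $\Sigma$ has no zero in $(0,R]$ and that $\operatorname{ind}(f_0)>0$. For every $\varepsilon>0$, there is an $\operatorname{ind}(f_0)$-parameter family of spherically symmetric densities $f_\theta$ with $|f_\theta-f_0|\le\varepsilon f_0$, all having the same convex hull depth of order $k$.*

**Theorem 4.3.** *Let $q\ge6$ be even, let $f$ be a spherically symmetric density on $\mathbb R^q$, and let $\varepsilon>0$. For every sufficiently large $k$, there is a regular density $f_0$ with $\int|f_0-f|<\varepsilon$, for which $\Sigma$ has no zero in $(0,R]$ and $\operatorname{ind}(f_0)=\kappa(q)$.*

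For $k=q+1$ the index is always zero. In that case $\Theta(t)=t$. Writing $w(p)=c(r)+i\rho(p,r)$, integration by parts gives
$$iq\,\Sigma(r)=\int_0^r\{w(0)^q-w(p)^q\}\,d\big(-\sqrt{r^2-p^2}/p\big).$$
The integrating measure is positive, and $|w(p)|<|w(0)|$. So $i\Sigma/w(0)^q$ has positive real part, which forces $\Delta=(q-1)\pi/2$. This is why the distributions in Theorem 2.1 lie in a proper subspace.

## Appendix: Proofs

**Proof of Theorems 2.1 and 2.2.** Theorem 2.2 is the combination of Theorems 4.2 and 4.3. For Theorem 2.1, use Theorem 2.3 and take $q=16$, or an even $q$ with $\kappa(q)\ge M$. Apply Theorem 2.2 with $k=d+1$, and regard $\mathbb R^q$ as a subspace of $\mathbb R^d$. The simplicial depth equals $D_k$ on this subspace and zero elsewhere. $\square$

**Proof of Theorem 2.3.** Put $\nu=q-1$. For real $t\neq0$, put $v=\sqrt2/t$. Integration by parts gives
$$\operatorname{Im}\Pi_q(it)=\frac{\nu t}2\int_{\mathbb R}(1+ity)^{\nu-1}e^{-y^2}dy=\frac{\nu t\sqrt\pi}2\,v^{1-\nu}He_{\nu-1}(v),$$
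where $He_{\nu-1}$ is the monic Hermite polynomial for the standard normal weight. Also $\operatorname{Re}\Pi_q(it)=A(t^2)$, where
$$A(s)=\sum_l\binom{\nu}{2l}\,l!\,(-s)^l .$$
Both $He_{\nu-1}(v)$ and $v^{\nu-1}A(2/v^2)$ are monic integer polynomials of degree $\nu-1$. By a theorem of Schur [17], $He_l$ is irreducible over the rationals for even $l>2$. A common zero would therefore force the two polynomials to be equal. But their coefficients of $v^{\nu-3}$ are $-(\nu-1)(\nu-2)/2$ and $-\nu(\nu-1)$. Since $\Pi_q(0)=1$, there is no zero on the imaginary axis.

It follows by factorization that
$$\arg\Pi_q(it)\ \text{ changes by }\ \nu\pi/2-\kappa(q)\pi\ \text{ as }t\text{ goes from }0\text{ to }\infty.\tag{A.1}$$
The number $\kappa(q)$ is even, because $\Pi_q$ has positive coefficients.

For $q=16$,
$$A(s)=1-105s+2730s^2-30030s^3+154440s^4-360360s^5+327600s^6-75600s^7 .$$
If $\kappa(16)=0$, then (A.1) shows that $A$ has seven real zeros. This implies $(A'/A)'\le0$ between the zeros, and so $A'^2-AA''\ge0$ on $\mathbb R$. At $s=1/10$, however, the exact values are
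$$A=-0.06956,\qquad A'=-3.1932,\qquad A''=-281.352,$$
so that $A'^2<11<19<AA''$. Hence $\kappa(16)\ge2$.

Finally, $\Pi_q(z/\nu)$ converges locally uniformly to $J(z)=\int_0^\infty2ye^{zy-y^2}dy$, an entire function of order at most two. Integration by parts shows that $z^2J(z)\to2$ as $z\to\infty$ with $\operatorname{Re}z\le0$. So $J$ has finitely many zeros in that half-plane. If it had finitely many zeros altogether, Hadamard's theorem would make it a polynomial times $e^{\alpha z^2+\beta z}$. No such function is asymptotic to $2/z^2$ on the negative axis. Thus $J$ has infinitely many zeros with positive real part, and Hurwitz's theorem gives $\kappa(q)\to\infty$. $\square$

**Proof of Theorem 3.1.** The relation $\mathbf x\in\operatorname{conv}\{\mathbf x_1,\ldots,\mathbf x_{d+1}\}$ is semialgebraic. Its sections, indexed by $\mathbf x$, therefore form a suitably measurable VC class. By the central limit theorem for $U$-processes over such classes (Arcones and Giné [1]; see also Dümbgen [6]), the process $\sqrt n\{SD(\cdot,\mathcal X)-SD(\cdot,F_1)\}$ converges weakly in the supremum norm to a tight centered Gaussian process. The same holds for $\mathcal Y$.

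Since $SD(\cdot,F_1)=SD(\cdot,F_2)$, the assertion about the plot follows. Moreover, each of $V_n$ and $T_{n,m}$ converges in distribution to the seminorm of a tight centered Gaussian process. The law of such a process has zero in its support, so the seminorm is smaller than $c$ with positive probability. $\square$

**Proof of Theorem 4.1.** Here $C$ denotes positive constants depending only on $q$ and $k$. The divergence of $\mathbf x(a^2+\|\mathbf x\|^2)^{-q/2}$ is $qa^2(a^2+\|\mathbf x\|^2)^{-(q+2)/2}$. So the left side of (4.1) equals
$$\frac1q\,E\sum_S\pm\, p\int_S(a^2+\|\mathbf x\|^2)^{-q/2}.$$
The sum is over the facets $S$ of the random convex hull, and $p$ is the distance from the origin to the hyperplane of $S$. The sign is positive when the hull lies on the same side of this hyperplane as the origin.

Given $q$ sample points spanning such a hyperplane, they form a facet of sign $\pm$ with probability $\{(1\pm G(p))/2\}^N$. By the affine Blaschke–Petkantschin formula ([16], Theorem 7.2.7), the left side of (4.1) is therefore
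$$C\int_0^\infty p\,\Theta(G(p))I(p)\,dp,\qquad I(p)=\int|S|\int_S\frac{d\mathbf y}{(b^2+\|\mathbf y\|^2)^{q/2}}\prod_{j=1}^qf_p(\mathbf y_j)\,d\mathbf y_j .\tag{A.2}$$
Here $b=\sqrt{a^2+p^2}$, $f_p(\mathbf y)=f(p,\mathbf y)$ for $\mathbf y\in\mathbb R^{q-1}$, and $S$ is the simplex with vertices $\mathbf y_j$ and volume $|S|$.

We use two classical identities. For $\boldsymbol\omega$ uniform on the unit sphere of $\mathbb R^{q-1}$,
$$E(b-i\langle\boldsymbol\omega,\mathbf y\rangle)^{1-q}=\frac b{(b^2+\|\mathbf y\|^2)^{q/2}},\qquad \int_S\frac{d\mathbf y}{(b-iy_1)^q}=|S|\prod_{j=1}^q\frac1{b-iy_{j,1}} .$$
The first is the Fourier transform of $e^{-b\|\cdot\|}$ written in polar coordinates. The second is Feynman's formula for a simplex. Now $|S|$ is proportional to the absolute determinant of the vectors $(1,\mathbf y_j)$. Rotational invariance and Andréief's identity for the integral of a squared determinant give
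$$bI(p)=C\int_b^\infty\det\mathbf M(b')\,db',\qquad \mathbf M(b)=\int\binom1{\mathbf y}\binom1{\mathbf y}^{T}\frac{f_p(\mathbf y)}{b-iy_1}\,d\mathbf y .$$

Write $\mathbf y=(t,\mathbf y')$, $\phi(t)=\int f_p\,d\mathbf y'$ and $\psi(t)=\int y_2^2f_p\,d\mathbf y'$. Spherical symmetry gives $\psi'=-t\phi$ and shows that $\mathbf M$ is block diagonal. It has $q-2$ diagonal entries equal to $w(b)=\int\psi(t)(b-it)^{-1}dt$, and a $2\times2$ block formed by $m_l=\int t^l\phi(t)(b-it)^{-1}dt$, $l=0,1,2$. These satisfy
$$bm_0-im_1=g(p)/2,\qquad bm_1-im_2=0,\qquad m_1=-iw'(b).$$
Hence $m_0m_2-m_1^2=-g(p)w'(b)/2$, and so $bI(p)=Cg(p)w(b)^{q-1}$.

Let $f^{(2)}(r)$ be the density of the first two coordinates at distance $r$ from the origin, so that $\phi(t)=f^{(2)}(\sqrt{p^2+t^2})$. In polar coordinates,
$$W(p,-a^2)=4\int_p^\infty rf^{(2)}(r)\arcsin\sqrt{\frac{r^2-p^2}{r^2+a^2}}\,dr=2\int_{\mathbb R}t\phi(t)\arctan\frac tb\,dt=2w(b).$$
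Since $\partial_pW(p,-a^2)=-pg(p)/b$, the first integral in (A.2) equals $-C\int\Theta(G(p))\,\partial_p(W^q)\,dp$. Integration by parts yields (4.1).

The depth is radial and compactly supported. It is also continuous, because a fixed point lies on the boundary of the hull with probability zero. Expanding (4.1) for large $a$ determines the integral of the depth against every power of $\|\mathbf x\|^2$, and hence the depth itself. $\square$

**Proof of Theorem 4.2.** By a change of scale we may take $R=1$. Quantities associated with $f_0$ carry the subscript $0$, and $\Sigma$ always refers to $f_0$.

*Step 1: Reduction to a real equation.* Let $g$ be any real continuous function on $(0,\infty)$, possibly of variable sign, such that
$$g(s)=O(s^{-1/2}),\qquad g=0\text{ on }[1,\infty),\qquad \int g=1 .\tag{A.3}$$
Define $G,W,\Psi,c,\rho$ as in Section 4. Put $M_l(r)=\int_0^r\rho(p,r)^l\,d\Theta(G(p))$ and
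$$Y(r)=\int_0^r\operatorname{Im}\{c(r)+i\rho(p,r)\}^q\,d\Theta(G(p))=\sum_{l\text{ odd}}(-1)^{(l-1)/2}\binom ql c^{q-l}M_l .\tag{A.4}$$
Since $q$ is even, every term contains the factor $c$. So $Y(r)=0$ for $r\ge1$. Also $Y(r)=O(r)$ as $r\to0$.

The inequality $|s^2-z|\ge|s^2-|z||$ gives $|W(p,z)|\le C\min(1,|z|^{-1/2})$. Thus $\Psi$ is bounded and holomorphic, and $\Psi(z)=O(|z|^{-q/2})$. It is real on the negative axis. As $z$ approaches $r^2$ vertically from above, $W(p,z)$ tends to $c(r)+i\rho(p,r)$ if $p<r$, and to a real number otherwise. The Cauchy representation of an $H^2$ function by its imaginary part gives
$$\Psi(z)=\frac1\pi\int_0^1\frac{Y(\sqrt u)}{u-z}\,du .\tag{A.5}$$
In particular, $Y$ determines $\Psi$.

The decay of $\Psi$ at infinity implies $\int Y(\sqrt u)u^j\,du=0$ for $0\le j\le q/2-2$. Letting $z\uparrow0$ gives $\pi^{-1}\int Y(\sqrt u)u^{-1}du=\int_0^1(1-t)^q\,d\Theta(t)$. Therefore
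$$\int_0^1Y(r)r^{2j-1}\,dr,\quad j=0,\ldots,q/2-1,\quad\text{do not depend on }g.\tag{A.6}$$

*Step 2: Parametrization.* Put $r=e^\tau$, and regard $c,G,M_l,Y,\Sigma$ as functions of $\tau$. Write $\gamma(\tau)=e^\tau g(e^\tau)$ and $K(y)=(e^{2y}-1)^{-1/2}$, and write $\rho(\tau;y)$ for $\rho(e^{\tau-y},e^\tau)$. Then
$$c(\tau)=\int_0^\infty\frac{\gamma(\tau+y)\,dy}{\sqrt{1-e^{-2y}}},\qquad \rho(\tau;y)=\int_0^y\gamma(\tau-v)K(v)\,dv .$$

Let $\mathcal C$ be the class of smooth functions on $\mathbb R$ that have finite limits at $\pm\infty$ and whose derivatives of every positive order vanish at $\pm\infty$. It is closed under products and under convolution with finite measures.

Under $f_0$, the density of $\log\|\mathbf X\|$ is $e^{\tau/2}\ell(\tau)$, where $\ell\in\mathcal C$ and $\ell(-\infty)>0$. If $U$ is a coordinate of a uniform unit vector, then
$$\gamma_0=e^{\tau/2}h_0,\qquad h_0(\tau)=E\{|U|^{-1/2}\ell(\tau-\log|U|)\}.$$
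Hence $h_0\in\mathcal C$ and $h_0(-\infty)>0$. It follows that $\gamma_0$, $G_0$, $c_0$ and $\rho_0(\cdot\,;y)$ belong to $\mathcal C$, the last with bounds uniform in $y$. Also $c_0(-\infty)=1$ and $\rho_0(-\infty;y)=0$.

Let $\sigma=q+1/2$. Let $\mathcal H$ be the space of real functions in the Sobolev space $H^\sigma(\mathbb R)$ that vanish on $[0,\infty)$. The function
$$\Lambda(s)=\frac{2\,\Gamma((1-s)/2)}{\sqrt\pi\,\Gamma(-s/2)}$$
is holomorphic for $\operatorname{Re}s<1$ and vanishes at $0$. It satisfies $\Lambda(s)\sim\sqrt{2/\pi}\,(-s)^{1/2}$ as $s\to\infty$ with $\operatorname{Re}s\le1/2$. For $\operatorname{Re}s<0$,
$$\int_0^\infty e^{sy}(1-e^{-2y})^{-1/2}dy=1/\Lambda(s).$$

We write $b(D)$ for the Fourier multiplier that maps $e^{i\eta\tau}$ to $b(\eta)e^{i\eta\tau}$. For $\varphi\in\mathcal H$, define
$$h_\varphi=h_0+\Lambda(\tfrac12+iD)\varphi,\qquad\gamma_\varphi=e^{\tau/2}h_\varphi .$$
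The difference $h_\varphi-h_0$ belongs to $H^q$, and it vanishes on $[0,\infty)$ by the Paley–Wiener theorem. For $\operatorname{Re}s<1/2$,
$$\int(\gamma_\varphi-\gamma_0)e^{-s\tau}d\tau=\Lambda(s)\int e^{\tau/2}\varphi\,e^{-s\tau}d\tau .$$
Taking $s=0$ shows that the corresponding $g_\varphi$ satisfies (A.3). Taking $\operatorname{Re}s<0$ shows that
$$c_\varphi=c_0+e^{\tau/2}\varphi .\tag{A.7}$$
We study the map
$$\Phi(\varphi)=e^{-\tau}(Y_\varphi-Y_0).$$

*Step 3: Smoothness of $\Phi$.* Expanding $\rho^l$ and integrating first in $p$ gives, for $l\ge1$,
$$e^{-\tau}M_l(\tau)=l!\int_{0<y_1<\cdots<y_l}\Big\{\prod_{j<l}\gamma(\tau-y_j)K(y_j)\Big\}Q(\tau-y_l)\,e^{-y_l}K(y_l)\,dy,\tag{A.8}$$
where $Q=e^{-\tau}\gamma\,\Theta(G)=h\cdot(e^{-\tau/2}G)\cdot\Theta(G)/G$.

Here $\Theta(t)/t$ is a polynomial. Also $e^{-\tau/2}G_\varphi=\int_0^\infty h_\varphi(\tau-y)e^{-y/2}dy$, and $G_\varphi-G_0$ vanishes for $\tau\ge0$. Hence each of $\gamma_\varphi$ and $Q_\varphi$ is an element of $\mathcal C$ plus a continuous $H^q$-valued polynomial in $\varphi$ without constant term.

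Consider therefore
$$T(\tau)=\int_{0<y_1<\cdots<y_l}\prod_{j=1}^lu_j(\tau-y_j)K_j(y_j)\,dy,$$
where each $K_j$ is $K$ or $e^{-y}K$, and each $u_j$ lies in $\mathcal C$ or in $H^q$. If all the $u_j$ lie in $\mathcal C$, then $T\in\mathcal C$. Otherwise, we claim that $\|T\|_{H^\sigma}$ is at most a constant times the product of the norms of the $H^q$ factors.

Each $K_j$ is decreasing, integrable and $O(y^{-1/2})$. Splitting the integral at $y=1/|\eta|$ gives, uniformly over intervals $I\subset(0,\infty)$,
$$\Big|\int_IK_j(y)e^{-i\eta y}dy\Big|\le C(1+|\eta|)^{-1/2}.\tag{A.9}$$
A derivative of $T$ of order at most $q$ is a sum of integrals of the same form. In each of them, the $H^q$ factor carrying the most derivatives lies in $L^2$. The other $H^q$ factors lie in $H^{q/2}\subset H^2$, so all the remaining factors are bounded and Lipschitz. It thus suffices to prove $\|T\|_{H^{1/2}}\le C\|u_j\|_2$ when $u_j\in L^2$ and the other factors are bounded and Lipschitz.

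Clearly $\|T\|_2\le C\|u_j\|_2$. Expand $T(\cdot+\delta)-T$ by shifting one factor at a time. A term in which a Lipschitz factor is differenced has $L^2$ norm at most $C\min(|\delta|,1)\|u_j\|_2$. In the remaining term, integrate first in $y_j$, which ranges over an interval $I$ determined by the other variables. With $v_I=(K_j\mathbf 1_I)*u_j$, this term has norm at most
$$C\int\|v_I(\cdot+\delta)-v_I\|_2\prod_{j'\ne j}K_{j'}(y_{j'})\,dy_{j'} .$$
By (A.9), $\|v_I\|_{H^{1/2}}\le C\|u_j\|_2$. The claim now follows from Minkowski's inequality and the equivalence
$$\|T\|_{H^{1/2}}^2\asymp\|T\|_2^2+\int\|T(\cdot+\delta)-T\|_2^2\,\delta^{-2}d\delta .$$

The space $H^\sigma$ is an algebra and is stable under multiplication by $\mathcal C$. By (A.4), (A.7) and (A.8), $\Phi$ is a continuous polynomial map from $\mathcal H$ to $\mathcal H$. By (A.6), its values lie in
$$\mathcal H_0=\Big\{u\in\mathcal H:\int u(\tau)e^{(2j+1)\tau}d\tau=0,\ j=0,\ldots,q/2-1\Big\},$$
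a closed subspace of codimension $q/2$.

*Step 4: The index of the derivative.* Put
$$w(\tau,y)=c_0(\tau)+i\rho_0(\tau;y),\qquad\mu(\tau,y)=\Theta'(G_0(\tau-y))\gamma_0(\tau-y).$$
Then $Y_0=\int_0^\infty\operatorname{Im}(w^q)\mu\,dy$ and $\Sigma=\int_0^\infty w^{q-1}\mu\,dy$. Let a dot denote the derivative at $0$ in the direction $\varphi$. We have $\dot\mu=-\partial_y\{(\Theta'(G_0)\dot G)(\tau-y)\}$. Integrating this term by parts, with no boundary contribution, gives
$$\frac{\dot Y}q=(\operatorname{Im}\Sigma)\,\dot c+\int_0^\infty\operatorname{Re}(w^{q-1})\,\mu\,\{\dot\rho(\tau;y)+K(y)\dot G(\tau-y)\}\,dy .$$
Hence $\Phi'(0)=qL$, where
$$L=a(\tau)+\int_0^\infty a_y(\tau)\,b_y(D)\,dy\tag{A.10}$$
and, with $s=\frac12+i\eta$,
$$a=e^{-\tau/2}\operatorname{Im}\Sigma,\qquad a_y=\operatorname{Re}(w^{q-1})\,\Theta'(G_0(\tau-y))\,h_0(\tau-y)\,e^{-y/2},$$
$$b_y(\eta)=\Lambda(s)\Big\{\int_0^yK(v)e^{-sv}dv+\frac{K(y)e^{-sy}}s\Big\}.$$

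The functions $a$ and $a_y$ lie in $\mathcal C$, and $a_y$ and each of its derivatives are $O(e^{-y/2})$. The argument for (A.9) gives $|b_y|\le C(1+y^{-1/2})$. Since $\int_0^yK(v)e^{-sv}dv\sim\sqrt{\pi/(2s)}$, we have
$$b_y(\pm\infty)=\mp i .$$
Also $\partial_yb_y=\Lambda(s)K'(y)e^{-sy}/s$ is bounded in $\eta$. So the integrand in (A.10) is norm continuous in $y$, and the integral converges in operator norm on $H^\sigma(\mathbb R)$.

For $\tau\ge0$, $w$ is purely imaginary, and so $a_y(\tau)=0$. Further, $a(0)\neq0$. Modify $a$ smoothly on $(0,\infty)$ so that it has no zero there and is eventually constant. This does not change $L$ on $\mathcal H$. On the quotient $H^\sigma(\mathbb R)/\mathcal H=H^\sigma(0,\infty)$, the operator $L$ acts as multiplication by $a$, which is invertible. Hence $L$ has isomorphic kernels, and isomorphic cokernels, on $\mathcal H$ and on $H^\sigma(\mathbb R)$. Complexification does not change their dimensions.

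We use the classical index theorem for singular integral operators on the line (Cordes and Herman [4], Cordes [3]). Consider the norm closed algebra on $L^2(\mathbb R)$ generated by the operators $a(\tau)b(D)$ with $a,b$ continuous on $[-\infty,\infty]$. Assign to $a(\tau)b(D)$ the *symbol* $a(\tau)b(\eta)$, restricted to the boundary of the square $[-\infty,\infty]^2$. This assignment extends to a continuous homomorphism. An operator whose symbol has no zero is Fredholm, and its index is the winding number of the symbol as $(\tau,\eta)$ runs counterclockwise along the boundary.

The sign convention is fixed by $(\tanh\tau+iD)(1+D^2)^{-1/2}$, which has index and winding number one. For coefficients $a\in\mathcal C$, the theorem also holds on $H^\sigma$, since conjugation by $(1+D^2)^{\sigma/2}$ changes $a(\tau)$ by a compact operator.

The symbol of $L$ is $a(\tau)+\int a_y(\tau)b_y(\eta)\,dy$. We examine it on each part of the boundary.

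1. Where $\tau\ge0$, it equals $a(\tau)$, which is real and nonzero.

2. Where $\eta=+\infty$ and $\tau\le0$, it equals $-ie^{-\tau/2}\Sigma(\tau)$. This has no zero, and it tends to $-2i\Theta'(0)h_0(-\infty)\ne0$ as $\tau\to-\infty$. Where $\eta=-\infty$, the symbol is the complex conjugate. With the counterclockwise orientation, each of these two parts changes the argument by $-\Delta$.

3. Where $\tau=-\infty$, we have $a=0$ and $a_y=\Theta'(0)h_0(-\infty)e^{-y/2}$. The symbol is then a positive multiple of
$$\Lambda(s)\Big(2+\frac1s\Big)\int_0^\infty K(y)e^{-(s+1/2)y}dy=-(1+i\eta)\,\Omega\Big(\frac14-\frac{i\eta}2\Big)\Omega\Big(1+\frac{i\eta}2\Big),$$
where $\Omega(z)=\Gamma(z)/\Gamma(z+\frac12)$. In $\operatorname{Re}z>0$, the function $\Omega$ is holomorphic, has no zero, and is asymptotic to $z^{-1/2}$. So the changes in argument of the last two factors cancel. As $\eta$ decreases from $+\infty$ to $-\infty$, the argument changes by $-\pi$.

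Thus $L$ is Fredholm on $\mathcal H$ with index $-\Delta/\pi-1/2$. As an operator from $\mathcal H$ to $\mathcal H_0$, it has index
$$-\Delta/\pi-1/2+q/2=\operatorname{ind}(f_0).$$

*Step 5: Level sets.* We use the usual finite-dimensional reduction for Fredholm maps (see Smale [18]). Smooth functions with compact support in $(-\infty,0)$ are dense in $\mathcal H$. Since $\mathcal H_0$ has finite codimension, those lying in $\mathcal H_0$ are dense in $\mathcal H_0$. So the range of $L$ has a finite-dimensional complement $\mathcal N$ in $\mathcal H_0$ consisting of such functions.

By the implicit function theorem, $\mathcal M=\Phi^{-1}(\mathcal N)$ is, near $0$, a smooth manifold of dimension $\dim\mathcal N+\operatorname{ind}(f_0)$. In any small neighborhood of $0$ in $\mathcal M$, choose a point where the rank of $\Phi:\mathcal M\to\mathcal N$ is maximal. The constant rank theorem gives an embedded ball $\mathcal B\subset\mathcal M$ of dimension $\operatorname{ind}(f_0)$, lying in that neighborhood, on which $\Phi$ is constant. By (A.5), all $\varphi\in\mathcal B$ have the same function $\Psi$.

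*Step 6: Positivity.* It remains to show that each $g_\varphi$ comes from a probability density on $\mathbb R^q$. Regard radial functions as functions of $u=r^2$. Integrating out $q-1$ coordinates, and then using the beta integral, we obtain
$$g(u)=C\int_u^\infty(v-u)^{(q-3)/2}f(v)\,dv,\qquad c(u)=C'\int_u^\infty\frac{(v-u)^{q/2-1}}{(q/2-1)!}f(v)\,dv,\tag{A.11}$$
with positive constants depending only on $q$. Define
$$f_\varphi=(C')^{-1}(-d/du)^{q/2}c_\varphi .$$
This function is continuous for $u>0$ and vanishes for $u\ge1$. By (A.7) and the Sobolev embedding,
$$|f_\varphi-f_{\varphi'}|\le C\|\varphi-\varphi'\|_{H^\sigma}\,r^{1/2-q}.\tag{A.12}$$
The second transform in (A.11) maps $f_\varphi$ to $c_\varphi$. Since the Abel transform $g\mapsto c$ is injective, the first maps $f_\varphi$ to $g_\varphi$. In particular, $f_\varphi$ has integral one over $\mathbb R^q$.

For each $r_*<1$, (A.12) and regularity show that $f_\varphi/f_0\to1$ uniformly on $0<r\le r_*$ as $\varphi\to0$.

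Near $r=1$ we use the equation itself. By (A.4), $Y_\varphi=c_\varphi B_\varphi$, where $B_\varphi$ is a polynomial in $c_\varphi$ and the $M_l$. At $r=1$ we have $B_0=\pm qM_{q-1}\neq0$. Choose $r_*<1$ so that, on $[r_*,1]$, the function $B_0$ has no zero, $f_0$ is non-increasing, and all elements of $\mathcal N$ vanish.

For $\varphi\in\mathcal M$ we have $Y_\varphi=Y_0$ on this interval. Hence, for small $\varphi\in\mathcal M$,
$$c_\varphi=c_0\,B_0/B_\varphi\qquad\text{on }[r_*,1].$$
By Step 3, $B_0/B_\varphi\to1$ in $C^{q/2}[r_*,1]$ as $\varphi\to0$. By (A.11) and the monotonicity of $f_0$, all derivatives of $c_0$ of order at most $q/2$ are bounded there by $Cf_0$. Leibniz's rule now shows that $f_\varphi/f_0\to1$ uniformly on $[r_*,1)$ as well.

We may assume $\varepsilon<1$. If $\mathcal B$ is close enough to $0$, then each $f_\varphi$ with $\varphi\in\mathcal B$ is a probability density with $|f_\varphi-f_0|\le\varepsilon f_0$. These densities are distinct by (A.7), and they depend continuously on $\varphi$ in total variation by (A.12). They have the same $\Psi$, and hence the same depth by Theorem 4.1. $\square$

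**Proof of Theorem 4.3.** Choose a spherically symmetric density $f^*$ with $\int|f^*-f|<\varepsilon/2$ that is smooth and positive away from the origin, is a multiple of $\|\mathbf x\|^{1/2-q}$ near the origin, and is a multiple of $\|\mathbf x\|^{-q-2}$ for $\|\mathbf x\|\ge r_1$. We first study $\Sigma$ for $f^*$, and then truncate $f^*$. Put $\nu=q-1$.

*Step 1: The ratio $\rho/c$.* For $s\ge r_1$ we have $g(s)=Bs^{-3}$ with some $B>0$. Direct integration gives, for $r_1\le p<r$,
$$1-G(r)=\frac B{2r^2},\qquad c(r)=\frac B{r^2},\qquad\rho(p,r)=\frac{B\sqrt{r^2-p^2}}{r^2p}.$$
Hence
$$\Big\{\frac{\rho(p,r)}{c(r)}\Big\}^2=\frac{G(r)-G(p)}{1-G(r)},\qquad r_1\le p<r .\tag{A.13}$$
For all $0<p<r$ we still have
$$\Big\{\frac{\rho(p,r)}{c(r)}\Big\}^2\le C\,\frac{G(r)-G(p)}{1-G(r)},\tag{A.14}$$
with $C$ depending only on $f^*$. For $r\le2r_1$, the function $c$ is bounded below. Also $sg(s)$ is bounded and $K(y)\le(2y)^{-1/2}$, so rearrangement gives $\rho(p,r)\le C\{G(r)-G(p)\}^{1/2}$. For $r>2r_1$ and $p<r_1$, we have $\rho(p,r)\le\rho(r_1,r)+C/r\le C\rho(r_1,r)$, and (A.13) applies.

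*Step 2: The limit of large $N$.* Fix $r$, and let $p$ be random on $(0,r)$ with distribution function $\Theta(G(p))/\Theta(G(r))$. Put
$$Z=\frac{\rho(p,r)}{c(r)},\qquad\xi_r=\frac N2\{G(r)-G(p)\},\qquad\lambda_r=\frac N2\{1-G(r)\}.$$
Then $\Sigma(r)$ is a positive multiple of $\Sigma^\circ(r)=E(1+iZ)^\nu$. By (A.13) and (A.14), $\lambda_rZ^2\le C\xi_r$, and $\lambda_rZ^2=\xi_r$ when $p\ge r_1$.

The ratio $\Theta(t)/(1+t)^N$ increases on $[0,1]$. So, with $t=G(r)$ and $0\le y\le Nt/2$,
$$P(\xi_r>y)=\frac{\Theta(t-2y/N)}{\Theta(t)}\le\Big(1-\frac{2y}{N(1+t)}\Big)^N\le e^{-y}.\tag{A.15}$$
We claim that, as $N\to\infty$,
$$\sup_{r>0}\ (1+\lambda_r^{-1/2})^{-\nu}\,\big|\Sigma^\circ(r)-\Pi_q(i\lambda_r^{-1/2})\big|\to0 .\tag{A.16}$$
It suffices to check this along sequences $(N,r)$ for which $\lambda_r$ has a limit $\lambda\in[0,\infty]$. If $\lambda=\infty$, both terms in the difference tend to one.

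If $\lambda<\infty$, then $G(r)\to1$. By (A.15), $\xi_r$ converges in distribution to a standard exponential variable $\xi$, and $P(p<r_1)\to0$. Hence $\sqrt{\lambda_r}\,Z\to\sqrt\xi$ in distribution and with all moments. After multiplication by $(1+\lambda_r^{-1/2})^{-\nu}$, both terms tend to $(1+\sqrt\lambda)^{-\nu}E(\sqrt\lambda+i\sqrt\xi)^\nu$. This proves (A.16).

By Theorem 2.3, $|\Pi_q(it)|/(1+t)^\nu$ is bounded away from zero for $t\ge0$. Therefore, for every sufficiently large $N$,
$$\big|\Sigma^\circ(r)/\Pi_q(i\lambda_r^{-1/2})-1\big|<1/2\qquad\text{for all }r>0 .$$
Fix such an $N$. As $r$ increases from $0$ to $\infty$, $\lambda_r^{-1/2}$ increases from the small value $\sqrt{2/N}$ to $\infty$, and $\Sigma^\circ(0+)=1$. So $\Sigma^\circ$ has no zero. By (A.1), its continuous argument is, for all large $r$, within $\pi/3$ of
$$\Delta^*=\nu\pi/2-\kappa(q)\pi .$$

*Step 3: Truncation.* Let $\chi$ be smooth and non-increasing, equal to one on $[0,1/2]$, positive on $[0,1)$ and zero on $[1,\infty)$. Let $f_0$ be the probability density proportional to $f^*(\mathbf x)\chi(\|\mathbf x\|/R)$. For large $R$ it is regular, $f_0\le2f^*$, and $\int|f_0-f|<\varepsilon$.

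Before normalization, the truncation changes $g(s)$ by at most $C\min(R^{-3},s^{-3})$. So, as $R\to\infty$, we have $g_0/g\to1$, $c_0\to c$ and $\rho_0\to\rho$, uniformly for radii in any bounded interval $(0,r_2]$. Consequently $\Sigma_0^\circ\to\Sigma^\circ$ uniformly on $(0,r_2]$.

For large $r$ we use a bound that is uniform in large $R$. We have $c_0(r)\le Cr^{-2}$, while $\rho_0(p,r)\ge r^{-1}\int_1^2sg_0(s)\,ds$ for $p\le1$ and $r\ge2$. Thus the moments $M_l=\int_0^r\rho_0^l\,d\Theta(G_0)$ satisfy $M_\nu^{1/\nu}\ge1/(Cr)$, where $C$ may depend on $N$. By Hölder's inequality, $M_l\le M_\nu^{l/\nu}$ for $l\le\nu$. The binomial expansion then gives
$$\big|\Sigma_0(r)/(i^\nu M_\nu)-1\big|\le C/r .$$

Choose $r_2$ so large that this bound is below $1/2$ for $r\ge r_2$ and that $\arg\Sigma^\circ(r_2)$ is within $\pi/3$ of $\Delta^*$. Then choose $R$ large. The function $\Sigma_0$ has no zero in $(0,R]$. Its argument at $r_2$ is within $\pi/2$ of $\Delta^*$, and it changes by less than $\pi/3$ on $[r_2,R]$. Hence $|\Delta-\Delta^*|<\pi$. Both numbers are congruent to $\nu\pi/2$ modulo $2\pi$, so they are equal. This gives $\operatorname{ind}(f_0)=\kappa(q)$. $\square$
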